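\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Nonlinear instability of uniform sedimentation\\ for the Vlasov--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Vlasov--Navier--Stokes (VNS) system with gravity in a periodic box of dimension two or three, near the state in which the particles are uniformly distributed and fall at their terminal speed. This state is linearly stable for all values of the parameters, yet simulations of settling suspensions show the particles gathering into clusters. We prove that it is nonlinearly unstable for every mass loading, as soon as the Reynolds number of the box exceeds a constant depending only on the mass loading. There are smooth perturbations of size $\varepsilon$, in any prescribed Sobolev norm, which produce density fluctuations of a fixed size in $L^1$ within time $O(1/\varepsilon)$. This time scale is optimal for monokinetic perturbations, and the instability also occurs for smooth distribution functions. The proof is based on an explosive self-similar solution of the quadratic equation induced on the infinite-dimensional kernel of the linearized operator.
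\end{abstract}

\tableofcontents

\section{Introduction}

Small heavy particles falling through a gas are met in rain formation, in fluidized beds and in the settling of dust in protoplanetary discs. When their volume fraction is negligible but their mass is not, the basic description is a Vlasov equation coupled to the Navier--Stokes equations by the Stokes drag. We consider this Vlasov--Navier--Stokes (VNS) system with gravity on $\T^d_L=(\R/L\mathbb Z)^d$, $d=2,3$:
\begin{equation}\label{vns}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+\dv_v[(u-v-ge_d)F]=0,\\
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\int_{\R^d}(v-u)F\,dv+\mu ge_d,\\
&\dv u=0.
\end{aligned}\right.
\end{equation}
Here $F(t,x,v)\ge0$ is the distribution of the particles, $u$ and $P$ are the velocity and pressure of the fluid, $\nu>0$ is the viscosity, and $e_d$ points upward. The fluid density and the relaxation time of a particle are normalized to one, so $g>0$ is both the gravitational acceleration and the terminal speed. The \emph{mass loading} $\mu>0$ is the conserved spatial mean of $\varrho=\int F\,dv$. The term $\mu ge_d$ is the mean pressure gradient which carries the weight of the particles.

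System \eqref{vns} has the stationary solution
\begin{equation}\label{eq}
F_*=\mu\,\delta_{v=0},\qquad u_*=ge_d .
\end{equation}
In the frame of the fluid it is a uniform cloud falling with speed $g$, and we call it \emph{uniform sedimentation}. The question addressed here is whether it is stable.

Without gravity, the large time behavior near equilibrium is well understood. Global weak solutions on the torus were constructed in \cite{BDGM}. Exponential convergence to a monokinetic state for small modulated energy was proved in \cite{HKMM}, and nonlinear stability near monokinetic profiles was obtained in \cite{BEH} through a multiphasic formulation. For the corresponding pressureless Euler/Navier--Stokes systems we refer to \cite{CJ,CK}. With gravity, the inertialess limit of the Vlasov--Stokes system was studied in \cite{Hof}, and the decay of small solutions in a half-space with an absorbing wall was proved in \cite{Ert}. These two works concern clouds of finite mass in unbounded domains and do not cover \eqref{eq}.

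In the physical literature, uniform suspensions are known to become linearly unstable when further effects are added, such as a drag depending on the volume fraction \cite{AJ}, inelastic collisions \cite{FH}, rotation \cite{YG}, or sound waves \cite{SH}. An imposed shear gives an algebraic instability \cite{KKSD}. The state \eqref{eq} has none of these features and no growing mode. Nevertheless, simulations of settling particles display spontaneous clustering \cite{CDF,Lam}. The work closest to our question is that of Lambrechts, Johansen, Capelo, Blum and Bodenschatz \cite{Lam}. They checked that there is no linear instability for an incompressible gas, observed clustering numerically at low Mach number, and attributed it to a nonlinear mechanism. Their computations suggest, but leave undecided, that it survives as the initial fluctuations tend to zero. In a rotating disc, an explosive three-wave interaction of settling dust was found by a formal expansion in \cite{Zh}. To our knowledge, neither the nonlinear stability nor the nonlinear instability of \eqref{eq} has been proved for any positive values of the parameters.

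We first consider monokinetic perturbations
$$
F=\mu(1+n)\,\delta_{v=w(t,x)},\qquad u=ge_d+U .
$$
Let $\PP$ be the Leray projection, which is the identity on constants. Then $V=(n,w,U)$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+\dv((1+n)w)=0,\\
&\partial_tw+w\cdot\nabla w+w-U=0,\\
&\partial_tU+g\partial_dU-\nu\Delta U+\PP\big[U\cdot\nabla U+\mu(1+n)(U-w)+\mu g\,ne_d\big]=0 .
\end{aligned}\right.
\end{equation}
We only allow perturbations with the mass and the total momentum of \eqref{eq}:
\begin{equation}\label{con}
\dv U=0,\qquad \av n=0,\qquad \M(V):=\av{U+\mu(1+n)w}=0 .
\end{equation}
These conditions are preserved by \eqref{sys}.

\medskip
\noindent\textbf{Notations:} All tori carry the normalized Lebesgue measure, and $\av{\cdot}$ is the mean value. For an integer $m$ we set $\mathcal H^m=H^m\times H^{m+1}\times H^{m+1}$ and
$$
\|V\|_m=\|n\|_{H^m}+\|w\|_{H^{m+1}}+\|U\|_{H^{m+1}} .
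$$
The three left-hand sides of \eqref{sys} are denoted by $E(V)=(E_1,E_2,E_3)$. For two vector fields we write $Q(w,w')=\sum_{j,k}\partial_jw_k\,\partial_kw'_j$. The Fourier multiplier with symbol $\kappa$ is $\kappa(D)$.

\medskip
Our first result is a uniform bound for the linearized flow, together with its nonlinear consequence.

\begin{thm}\label{thm1}
Let $\mu,\nu,g,L>0$ and $m\ge3$. There are constants $C,c_0,\varepsilon_0>0$ such that the following holds.
\begin{enumerate}
\item[(1)] Every solution in $\mathcal H^m$ of the linearization of \eqref{sys}--\eqref{con} at $V=0$ satisfies $\|V(t)\|_m\le C\|V(0)\|_m$ for all $t\ge0$.
\item[(2)] If $V(0)$ satisfies \eqref{con} and $\|V(0)\|_m\le\varepsilon\le\varepsilon_0$, then the solution of \eqref{sys} exists on $[0,c_0/\varepsilon]$ and satisfies $\|V(t)\|_m\le C\varepsilon$ there.
\end{enumerate}
\end{thm}

Our main result shows that stability is lost on exactly this time scale.

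\begin{thm}\label{thm2}
For every $\mu>0$ there is $R(\mu)>0$ with the following property. Let $d\in\{2,3\}$ and let $\nu,g,L>0$ satisfy
\begin{equation}\label{Re}
gL/\nu\ge R(\mu).
\end{equation}
Then there exist a smooth profile $V_1=(n_1,U_1,U_1)$ with $n_1\not\equiv0$ and $U_1\not\equiv0$, a vector $c\in\R^d$, and positive constants $T_0,\delta_0,C_m$ such that, for every $T>T_0$, the problem \eqref{sys}--\eqref{con} has a smooth solution $V^T$ on $[0,T-T_0]$ with $1+n^T>0$,
\begin{equation}\label{small}
\|V^T(0)\|_m\le C_m/T\qquad\text{for all }m\ge3,
\end{equation}
and
\begin{equation}\label{asym}
\Big\|V^T(t)-\frac1{T-t}V_1\big(\cdot-c\log(T-t)\big)\Big\|_3\le(T-t)^{-3/2},\qquad0\le t\le T-T_0 .
\end{equation}
Moreover,
\begin{equation}\label{large}
\|n^T(T-T_0)\|_{L^1}\ge\delta_0,\qquad\|U^T(T-T_0)\|_{L^1}\ge\delta_0 .
\end{equation}
\end{thm}

The instability does not depend on the perturbation being a Dirac mass in velocity.

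\begin{thm}\label{thm3}
Under the assumptions of Theorem \ref{thm2}, let $T>T_0$ and $V^T(0)=(n_0,w_0,U_0)$. Let $\Theta$ be a smooth even probability density supported in the unit ball of $\R^d$. For all sufficiently small $\eta>0$, depending on $T$, system \eqref{vns} with the data
$$
F_0=\mu(1+n_0(x))\,\eta^{-d}\,\Theta\Big(\frac{v-w_0(x)}\eta\Big),\qquad u_0=ge_d+U_0,
$$
has a smooth solution on $[0,T-T_0]$, compactly supported in $v$. At time $T-T_0$ it satisfies
$$
\|\varrho/\mu-1\|_{L^1}\ge\delta_0/2,\qquad\|u-u_*\|_{L^1}\ge\delta_0/2 .
$$
\end{thm}

\begin{remark}
Take $T=C_m/\varepsilon$. The data are then of size $\varepsilon$ in $\mathcal H^m$, while the box and $\delta_0$ depend neither on $\varepsilon$ nor on $m$. Thus \eqref{eq} is unstable in the sense of Lyapunov from every Sobolev space to $L^1$, and clustering has no threshold in amplitude. Since \eqref{Re} always holds for large $L$, uniform sedimentation in $\R^d$ is unstable under periodic perturbations for \emph{all} $\mu,\nu,g>0$.
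\end{remark}

\begin{remark}
Both gravity and particle inertia are needed. For $g=0$ the stability results quoted above apply. If inertia is neglected, that is, if $w=U$, then $n$ is transported by a divergence-free field and all its $L^p$ norms are conserved.
\end{remark}

\begin{remark}
The constant $R(\mu)$ is not computed, and $\delta_0$ may be small. We make no claim about boxes violating \eqref{Re}, or about the large density contrasts seen at late times in simulations.
\end{remark}

We now describe the ideas of the proof. The usual passage from linear to nonlinear instability \cite{Gre,GS} needs a growing mode, and there is none here. Instead, the linearized operator has an infinite-dimensional kernel. It consists of the triples $(n,\K n,\K n)$, where $\K n$ is the Oseen flow driven by the weight of $n$. The exact identity
$$
(\partial_t+w\cdot\nabla)\big(\log(1+n)-\dv w\big)=Q(w,w)
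$$
suggests that the slow motion along this kernel is governed by
\begin{equation}\label{red}
\partial_tn+\K n\cdot\nabla n=Q(\K n,\K n).
\end{equation}
The right-hand side is Maxey's preferential concentration term \cite{Max}. Since \eqref{red} is homogeneous and quadratic, we look for a solution $|t|^{-1}n_1(x-c\log|t|)$, $t<0$, which emerges from zero at $t=-\infty$.

The main step is to find $n_1$. At large Reynolds number, two kinds of density waves drive particularly strong flows: a long oblique wave, and a short wave consisting of vertical columns. Their flows create two sidebands through $Q$, and each of the two waves is then reinforced by the action of the other on the sidebands. In a suitable limit this loop closes, and it has an explicit nondegenerate self-similar solution. Explosive growth of this type is classical for finite systems of amplitude equations \cite{Cra}. The difficulty is to control all the other harmonics, because the smoothing effect of $\K$ degenerates in the limit. We use the fact that the degeneracy occurs only near two lines in frequency space, where the drift $c\cdot\nabla$ is elliptic.

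To return to \eqref{sys}, we build an approximate solution of high order, as in Grenier's method \cite{Gre}, with powers of $1/|t|$ in place of exponentials. We then solve the equations starting from a remote time, in the manner of Merle \cite{Mer}. Linear stability helps at this point, since it implies that errors grow only like a fixed power of $1/|t|$.

The paper is arranged as follows. Section 2 contains the spectrum of the linearized system, an energy estimate and the proof of Theorem \ref{thm1}. In Section 3 we construct the self-similar profile. Theorems \ref{thm2} and \ref{thm3} are proved in Section 4. Auxiliary lemmas and the local existence theory are collected in Section 5.

\section{Spectrum Analysis and Linear Stability}

\subsection{Spectrum and neutral modes}

The linearization of \eqref{sys}--\eqref{con} is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tn+\dv w=0,\qquad\partial_tw+w-U=0,\\
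&\partial_tU+g\partial_dU-\nu\Delta U+\mu\PP(U-w)+\mu g\PP(ne_d)=0,
\end{aligned}\right.
\end{equation}
with $\dv U=0$, $\av n=0$ and $\av{U+\mu w}=0$. Let $\K n$ be the solution with zero mean of
\begin{equation}\label{K}
(g\partial_d-\nu\Delta)\K n=-\mu g\,\PP\big((n-\av n)e_d\big).
\end{equation}
Then $\dv\K n=0$, and $\K$ maps $H^m$ into $H^{m+2}$. The absence of growing modes stated next is known, see \cite[Appendix A]{Lam}.

\begin{lem}
At each wave vector $\xi\ne0$, system \eqref{lin} has the simple eigenvalue $0$, with eigenvector $(n,\K n,\K n)$, $n=e^{i\xi\cdot x}$. All other eigenvalues have negative real part.
\end{lem}

\begin{proof}
The system is block triangular in the variables $\dv w$, $n$ and $(\PP w,U)$. The first two blocks give the eigenvalues $-1$ and $0$. The eigenvalues of the third block satisfy
$$
(\lambda+1)(\lambda+ig\xi_d+\nu|\xi|^2)+\mu\lambda=0 .
$$
If $\re\lambda\ge0$, then $\re\frac\lambda{\lambda+1}\ge0$. Dividing by $\lambda+1$ and taking real parts gives a contradiction. The eigenvector is read off from \eqref{K}.
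\end{proof}

\subsection{Energy estimate}

The following lemma compares an exact solution with an approximate one. As in \cite{CK}, the drag transfers the viscous dissipation to the particle velocity.

\begin{lem}\label{energy}
Let $m\ge3$. Let $V\in C([t_0,t_1];\mathcal H^m)$ solve \eqref{sys}--\eqref{con}, and let $V^a$ be smooth with $\dv U^a=0$. Put $\tilde V=V-V^a$ and
$$
\Gamma=\big(\|V^a\|_{m+1}+\|\tilde V\|_m\big)\|\tilde V\|_m+\|E(V^a)\|_m+|\M(V^a)| .
$$
There is $C_0\ge1$, depending only on $m,\mu,\nu,g,L$, such that
\begin{equation}\label{en}
\|\tilde V(t)\|_m\le C_0\Big(\|\tilde V(t_0)\|_m+\int_{t_0}^t\Gamma\,ds+\sup_{[t_0,t]}\Gamma\Big),\qquad t_0\le t\le t_1 .
\end{equation}
Solutions of \eqref{lin} satisfy the same estimate with $\Gamma=0$.
\end{lem}

\begin{proof}
The difference $\tilde V=(\tilde n,\tilde w,\tilde U)$ satisfies
\begin{align*}
&(\partial_t+w\cdot\nabla)\tilde n+\dv\tilde w=f_1,\qquad(\partial_t+w\cdot\nabla)\tilde w+\tilde w-\tilde U=f_2,\\
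&\partial_t\tilde U+g\partial_d\tilde U-\nu\Delta\tilde U+\mu\PP(\tilde U-\tilde w)+\mu g\PP(\tilde ne_d)=f_3,
\end{align*}
where
\begin{align*}
f_1&=-\tilde w\cdot\nabla n^a-n\dv\tilde w-\tilde n\dv w^a-E_1(V^a),\\
f_2&=-\tilde w\cdot\nabla w^a-E_2(V^a),\\
f_3&=-\PP\big[U\cdot\nabla\tilde U+\tilde U\cdot\nabla U^a+\mu n(\tilde U-\tilde w)+\mu\tilde n(U^a-w^a)\big]-E_3(V^a).
\end{align*}
Hence $\|f_1\|_{H^m}+\|f_2\|_{H^{m+1}}+\|f_3\|_{H^m}\le C\Gamma$.

Let $\vartheta=\dv\tilde w$. Since $\dv\tilde U=0$, we have
$$
(\partial_t+w\cdot\nabla)\vartheta+\vartheta=f_4,\qquad(\partial_t+w\cdot\nabla)(\tilde n-\vartheta)=f_1-f_4,
$$
where $f_4=\dv f_2-Q(w,\tilde w)$ satisfies $\|f_4\|_{H^m}\le C\Gamma$. By Lemma \ref{comm}, the time derivatives of $\|\vartheta\|_{H^m}$ and of $\|\tilde n-\vartheta\|_{H^m}$ are at most $C\Gamma$. Therefore
\begin{equation}\label{nest}
\|\tilde n(t)\|_{H^m}\le C\|\tilde V(t_0)\|_m+C\int_{t_0}^t\Gamma\,ds .
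\end{equation}

Next set
$$
Y^2=\mu\|\tilde w\|_{H^{m+1}}^2+\|\tilde U\|_{H^{m+1}}^2,\qquad\mathcal D^2=\nu\|\nabla\tilde U\|_{H^{m+1}}^2+\mu\|\tilde U-\tilde w\|_{H^{m+1}}^2 .
$$
The $H^{m+1}$ estimate of the two velocity equations gives
$$
\frac12\frac d{dt}Y^2+\mathcal D^2\le C\big(\|\tilde n\|_{H^m}+\Gamma\big)\big(\|\tilde U\|_{H^{m+2}}+Y\big).
$$
By \eqref{con},
$$
(1+\mu)\langle\tilde U\rangle=\mu\langle\tilde U-\tilde w\rangle-\mu\av{nw-n^aw^a}-\M(V^a).
$$
Together with Poincar\'e's inequality, this yields $\|\tilde U\|_{H^{m+2}}+Y\le C(\mathcal D+\Gamma)$. Thus, for some $c_1>0$,
$$
\frac d{dt}Y^2+c_1Y^2\le C\big(\|\tilde n\|_{H^m}+\Gamma\big)^2 .
$$
It follows that $Y(t)\le Y(t_0)+C\sup_{[t_0,t]}(\|\tilde n\|_{H^m}+\Gamma)$, and \eqref{nest} gives \eqref{en}. For \eqref{lin}, all the terms estimated by $\Gamma$ are absent.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
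Part (1) is the last statement of Lemma \ref{energy}. For part (2) take $V^a=0$, so that $\Gamma=\|V\|_m^2$. As long as $\|V\|_m\le4C_0\varepsilon$ and $16C_0^2\varepsilon(1+t)\le1$, estimate \eqref{en} gives $\|V(t)\|_m\le2C_0\varepsilon$. We conclude by continuity and Lemma \ref{local}.
\end{proof}

\section{Self-Similar Solutions of the Reduced Equation}

In this section $d=2$. The function $|t|^{-1}n(x-c\log|t|)$, $t<0$, solves \eqref{red} if and only if
\begin{equation}\label{prof0}
n+(c+\K n)\cdot\nabla n=Q(\K n,\K n).
\end{equation}

\subsection{The rescaled profile equation}

Write $\K n=(-\partial_2\psi,\partial_1\psi)$ with $\av\psi=0$. Then
$$
(g\partial_2-\nu\Delta)\Delta\psi=-\mu g\,\partial_1n,\qquad Q(\K n,\K n)=-2\det D^2\psi .
$$
Given an integer $M\ge1$, we set
\begin{equation}\label{par}
\theta=\frac{2\pi}L(x_1+x_2),\qquad y=\frac{2\pi M}Lx_1,\qquad h=\frac1M,\qquad r=\frac{2\pi\nu M^2}{gL},
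\end{equation}
and look for $n$ as a function of $(\theta,y)\in\T^2$, where $\T=\R/2\pi\mathbb Z$. Such a function is $L$-periodic in $x$. The mode $e^{i(p\theta+qy)}$ has the wave vector $\frac{2\pi M}L(z,hp)$, of length $\frac{2\pi M}L\rho$, where
$$
z=q+hp,\qquad\rho^2=z^2+h^2p^2 .
$$
The Jacobian of $x\mapsto(\theta,y)$ is $J=-(2\pi/L)^2M$. Put $\phi=J\psi$, $\alpha=c\cdot\nabla_x\theta$ and $\omega=c\cdot\nabla_xy$. Then \eqref{prof0} becomes
\begin{equation}\label{prof}
(1+\alpha\partial_\theta+\omega\partial_y)n+\{\phi,n\}=-2(\phi_{\theta\theta}\phi_{yy}-\phi_{\theta y}^2),\qquad\phi=\kappa(D)n .
\end{equation}
Here $\{\phi,n\}=\phi_\theta n_y-\phi_yn_\theta$, $\kappa(0,0)=0$, and
\begin{equation}\label{kappa}
\kappa(p,q)=-\frac{\mu z}{\rho^2(p-ir\rho^2)},\qquad(p,q)\ne(0,0).
\end{equation}
The aim of this section is the following result.

\begin{thm}\label{profile}
For every $\mu>0$ there is $h_0\in(0,1]$ such that, whenever $0<h\le h_0$ and $0<r\le h^2$, equation \eqref{prof} has a real solution $(n,\alpha,\omega)$ with
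$$
n\in C^\infty(\T^2),\qquad\av n=0,\qquad\phi\not\equiv0,\qquad\omega\neq0,\qquad\|\phi_\theta\|_{L^\infty}\le|\omega|/2 .
$$
\end{thm}

From now on $0<h\le1$ and $0<r\le h^2$. Constants do not depend on $h$ or $r$ unless stated, and limits as $h\to0$ are uniform in $r$. Let $\Pi$ be the projection onto the modes with $pq\ne0$, and let $\av\cdot_\theta$ and $\av\cdot_y$ be the partial means. Put $\Lambda_\theta=(1-\partial_\theta^2)^{1/2}$ and $\Lambda_y=(1-\partial_y^2)^{1/2}$. We work in the Hilbert space $X$ of real functions on $\T^2$ with zero mean and finite norm
$$
\|N\|_X^2=\|N\|_{H^3}^2+\|\Lambda_y^{-1}\partial_\theta N\|_{H^3}^2+\|\Lambda_\theta^{-1}\partial_yN\|_{H^3}^2 .
$$

\begin{lem}\label{symbol}
The symbol $\kappa$ has the following properties.
\begin{enumerate}
\item[(1)] For $p,q\ne0$,
$$
h\kappa(p,0)=-\frac\mu{2p^2(1-2irh^2p)},\qquad r\kappa(0,q)=-\frac{i\mu}{q^3}.
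$$
\item[(2)] For $pq\ne0$ we have $|pq\,\kappa(p,q)|\le\sqrt2\mu$, and $pq\,\kappa(p,q)\to-\mu$ as $h\to0$. In particular, $H=\kappa(D)\Pi N$ satisfies
\begin{equation}\label{H}
\|H\|_{H^5}+\|H_{\theta y}\|_X\le C\|N\|_X .
\end{equation}
\item[(3)] Let $\mu=\frac12$ and $pq\ne0$. Then $\kappa_1:=h^{-1}(1+2pz\kappa)$ satisfies $|\kappa_1(p,q)|\le C(|p|+|q|)$, and $\kappa_1(p,q)\to0$ as $h\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) and the limit in (2) follow directly from \eqref{kappa}. We have $|z|\le\rho$ and $q^2=(z-hp)^2\le2\rho^2$, which gives the bound in (2). Hence $(p^2+q^2)|\kappa|\le C(|p/q|+|q/p|)$, and \eqref{H} follows.

For $\mu=\frac12$,
$$
h\kappa_1=\frac{h^2p^2}{\rho^2}-\frac{irz^2}{p-ir\rho^2}.
$$
This is $O(h^2)$ for fixed $(p,q)$. Moreover $h|p|\le\rho$, $\rho\ge1/\sqrt2$, and $|p-ir\rho^2|\ge\max(1,r\rho^2)\ge\sqrt r\rho$. Therefore $h|\kappa_1|\le\sqrt2h|p|+\sqrt r\rho\le Ch(|p|+|q|)$.
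\end{proof}

Thus $\kappa$ is large on the two axes and bounded elsewhere. We introduce the amplitudes
$$
b=\sqrt h,\qquad a=\begin{cases}\sqrt r,&\mu\ne\frac12,\\[2pt] \sqrt{r/h},&\mu=\frac12,\end{cases}
$$
so that $0<a\le b$. The value $\mu=\frac12$ is treated separately because a leading coefficient vanishes there. We seek a solution in the form
\begin{equation}\label{ansatz}
n=abN,\qquad\phi=aA(\theta)+bB(y)+abH,\qquad H=\kappa(D)\Pi N .
\end{equation}
Let $\mathcal Z$ be the space of pairs $(A,B)$ of real functions in $H^5(\T)$ with zero mean, and let $A_p,B_q$ be their Fourier coefficients. We remove the translation invariance by setting
$$
\mathcal Y=\{\zeta=(A,B,\alpha,\omega)\in\mathcal Z\times\R^2\mid A_1,B_1\in\R\}.
$$
Let $\Omega$ be a bounded subset of $\mathcal Y$ on which $\frac12\le|\alpha|,|\omega|\le3$, and write
$$
\ell(p,q)=1+i\alpha p+i\omega q,\qquad N_0=-2\ell(D)^{-1}(A''B'').
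$$
Given $\zeta\in\Omega$ and $N\in X$, define $H$ and $\phi$ by \eqref{ansatz}. Consider the linear equation
\begin{equation}\label{sharp}
\ell(D)N^\sharp+\{\phi,N^\sharp\}=G,\qquad G:=-2(A''+bH_{\theta\theta})(B''+aH_{yy})+2abH_{\theta y}^2 .
\end{equation}
Note that $abG=-2(\phi_{\theta\theta}\phi_{yy}-\phi_{\theta y}^2)$, and in particular $\av G=0$.

\begin{lem}\label{inner}
There are $R_0,h_1>0$, depending only on $\mu$ and $\Omega$, such that for $h\le h_1$, $\zeta\in\Omega$ and $\|N\|_X\le R_0$, equation \eqref{sharp} has a unique solution $N^\sharp\in H^3$. It belongs to $X$ and satisfies
$$
\|N^\sharp\|_X\le R_0,\qquad\|N^\sharp-N_0\|_{H^2}\le Cb .
$$
\end{lem}

\begin{proof}
By \eqref{H},
\begin{equation}\label{phismall}
\|\phi\|_{H^5}+\|G+2A''B''\|_{H^3}\le C(R_0)\,b .
\end{equation}
The equation reads $N^\sharp+\beta\cdot\nabla N^\sharp=G$, where $\beta=(\alpha-\phi_y,\omega+\phi_\theta)$ is divergence free. By Lemma \ref{comm}, for small $h$ the transport semigroup $e^{-s\beta\cdot\nabla}$ has norm at most $e^{s/2}$ on $H^3$. Thus $N^\sharp=\int_0^\infty e^{-s}e^{-s\beta\cdot\nabla}G\,ds$ is a solution, with zero mean and $\|N^\sharp\|_{H^3}\le2\|G\|_{H^3}$. The $L^2$ estimate gives uniqueness.

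For small $h$ we have $|\beta_1|,|\beta_2|\ge\frac14$, and $\beta$ is bounded in $H^4$ independently of $R_0$. With $\gamma=\beta_2/\beta_1$, the equation gives
$$
\partial_\theta N^\sharp=\beta_1^{-1}(G-N^\sharp)+\gamma_yN^\sharp-\partial_y(\gamma N^\sharp).
$$
Hence $\|\Lambda_y^{-1}\partial_\theta N^\sharp\|_{H^3}\le C\|G\|_{H^3}$. Exchanging the roles of $\theta$ and $y$, we obtain $\|N^\sharp\|_X\le C_1\|G\|_{H^3}$ with $C_1$ independent of $R_0$. We choose $R_0=1+2C_1\sup_\Omega\|A''B''\|_{H^3}$, and then $h_1$ small.

The last estimate follows from \eqref{phismall}, from $|\ell|\ge1$, and from
$$
\ell(D)(N^\sharp-N_0)=G+2A''B''-\{\phi,N^\sharp\}.\qedhere
$$
\end{proof}

It remains to impose $\phi=\kappa(D)n$ on the two axes. For $\zeta\in\Omega$, $N\in X$ and $H=\kappa(D)\Pi N$, define
\begin{equation}\label{AB}
\begin{aligned}
\mathcal A_h(\zeta,N)&=h\kappa(D_\theta,0)(1+\alpha\partial_\theta)^{-1}\partial_\theta\av{(B'+aH_y)(N+2H_{\theta y})}_y,\\
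\mathcal B_h(\zeta,N)&=-r\kappa(0,D_y)(1+\omega\partial_y)^{-1}\partial_y\Phi,
\end{aligned}
\end{equation}
where
$$
\Phi=\begin{cases}
\av{(A'+bH_\theta)(N-2H_{\theta y})}_\theta,&\mu\ne\frac12,\\[4pt]
\av{(A'+bH_\theta)\,\kappa_1(D)\Pi N+H_\theta(2A''-8rh^2A''')}_\theta,&\mu=\frac12 .
\end{cases}
$$

\begin{lem}\label{equiv}
Suppose that $N^\sharp=N$, $\mathcal A_h(\zeta,N)=A$ and $\mathcal B_h(\zeta,N)=B$. Then \eqref{ansatz} solves \eqref{prof}.
\end{lem}

\begin{proof}
The first equation of \eqref{prof} is \eqref{sharp}. Its right-hand side equals
$$
\partial_\theta^2(\phi_y^2)-2\partial_\theta\partial_y(\phi_\theta\phi_y)+\partial_y^2(\phi_\theta^2),
$$
and $\{\phi,n\}=\partial_y(\phi_\theta n)-\partial_\theta(\phi_yn)$. Taking partial means gives
\begin{align}
(1+\alpha\partial_\theta)\av n_y&=\partial_\theta\av{\phi_y(n+2\phi_{\theta y})}_y,\label{avy}\\
(1+\omega\partial_y)\av n_\theta&=-\partial_y\av{\phi_\theta(n-2\phi_{\theta y})}_\theta.\label{avt}
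\end{align}
Since $b^2=h$, equation \eqref{avy} yields
\begin{equation}\label{axisA}
\kappa(D)\av n_y=a\mathcal A_h=aA .
\end{equation}

We claim that
\begin{equation}\label{flux}
\av{\phi_\theta(n-2\phi_{\theta y})}_\theta=rb\,\Phi+\text{const}.
\end{equation}
For $\mu\ne\frac12$ this is immediate from $a^2=r$. Let $\mu=\frac12$. Since $\av{\phi_\theta\phi_{\theta\theta}}_\theta=0$, we may replace $n-2\phi_{\theta y}$ by $n^\flat=n-2\phi_{\theta y}-2h\phi_{\theta\theta}$. By the definition of $\kappa_1$, by \eqref{axisA} and by Lemma \ref{symbol}(1),
$$
\Pi n^\flat=abh\,\kappa_1(D)\Pi N,\qquad\langle n^\flat\rangle_y=ah(2A''-8rh^2A''').
$$
The part of $n^\flat$ depending only on $y$ does not contribute to $\langle\phi_\theta n^\flat\rangle_\theta$. The product of $aA'$ with $\langle n^\flat\rangle_y$ contributes a constant. The remaining terms add up to $a^2hb\,\Phi=rb\,\Phi$, which proves \eqref{flux}.

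Now \eqref{avt} gives $\kappa(D)\av n_\theta=b\mathcal B_h=bB$. Since $\kappa(D)\Pi n=abH$, we conclude that $\kappa(D)n=\phi$.
\end{proof}

\subsection{The limit problem}

Define $\mathcal A_0(\zeta)$ and $\mathcal B_0(\zeta)$ as the functions with zero mean and Fourier coefficients $\mathfrak a_pA_p$ and $\mathfrak b_qB_q$, where
\begin{equation}\label{mult}
\begin{aligned}
\mathfrak a_p&=\frac{\mu(1+2\mu)p}{\ell(p,0)}\sum_{q\ne0}\frac{q^3|B_q|^2}{\ell(p,q)},\\
\mathfrak b_q&=\begin{cases}
\displaystyle-\frac{2i\mu(1-2\mu)}{\ell(0,q)}\sum_{p\ne0}\frac{p^3|A_p|^2}{\ell(p,q)},&\mu\ne\frac12,\\[14pt]
\displaystyle\frac i{q\,\ell(0,q)}\sum_{p\ne0}\frac{p^4|A_p|^2}{\ell(p,q)},&\mu=\frac12 .
\end{cases}
\end{aligned}
\end{equation}

\begin{lem}\label{limit}
As $h\to0$, uniformly for $\zeta\in\Omega$ and $\|N\|_X\le R_0$,
$$
(\mathcal A_h,\mathcal B_h)(\zeta,N^\sharp)\to(\mathcal A_0,\mathcal B_0)(\zeta)\quad\text{in }\mathcal Z .
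$$
\end{lem}

\begin{proof}
In this proof $H=\kappa(D)\Pi N^\sharp$. We first show that $\mathcal A_h$ and $\mathcal B_h$ are bounded in $H^6$.

By \eqref{H}, $f_1=B'+aH_y$ is bounded in $H^4$ and $f_2=N^\sharp+2H_{\theta y}$ is bounded in $X$. Hence
$$
\partial_\theta\av{f_1f_2}_y=\av{(\partial_\theta f_1)f_2}_y+\av{(\Lambda_yf_1)(\Lambda_y^{-1}\partial_\theta f_2)}_y
$$
is bounded in $H^3$. The function $\Phi$ is also bounded in $H^3$. This is clear for $\mu\ne\frac12$. For $\mu=\frac12$, Lemma \ref{symbol}(3) gives $\kappa_1(D)\Pi N^\sharp=\partial_\theta f_3$ with $\|f_3\|_{H^3}\le C\|N^\sharp\|_X$. The first term of $\Phi$ is then $-\av{(A''+bH_{\theta\theta})f_3}_\theta$, and in the second term the $y$-derivatives fall only on $H_\theta$. By Lemma \ref{symbol}(1), the remaining multipliers in \eqref{AB} gain three derivatives uniformly. This proves the $H^6$ bound.

It therefore suffices to prove that each Fourier coefficient converges uniformly. A family of symbols which is bounded by $C(|p|+|q|)$ and converges pointwise converges in the operator norm from $H^2$ to $L^2$. Lemmas \ref{symbol} and \ref{inner} thus give, uniformly in $L^2$,
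$$
N^\sharp\to N_0,\qquad H_{\theta y}\to\mu N_0,\qquad H_\theta\to\mu\partial_y^{-1}N_0,
$$
and $\kappa_1(D)\Pi N^\sharp\to0$ when $\mu=\frac12$. Consequently, uniformly in $L^1$,
$$
\av{f_1f_2}_y\to(1+2\mu)\av{B'N_0}_y,\qquad
\Phi\to\begin{cases}(1-2\mu)\av{A'N_0}_\theta,&\mu\ne\frac12,\\[2pt] \av{A''\partial_y^{-1}N_0}_\theta,&\mu=\frac12 .\end{cases}
$$
Inserting $\hat N_0(p,q)=-2p^2q^2A_pB_q/\ell(p,q)$ and using Lemma \ref{symbol}(1), we obtain \eqref{mult}.
\end{proof}

\begin{lem}\label{zero}
The map $\mathcal G(\zeta)=(A,B)-(\mathcal A_0,\mathcal B_0)(\zeta)$ has a zero $\zeta_*\in\mathcal Y$ with $A_1,B_1>0$ and $1\le|\alpha|,|\omega|\le\sqrt5$. It is of class $C^1$ near $\zeta_*$, and $D\mathcal G(\zeta_*):\mathcal Y\to\mathcal Z$ is an isomorphism.
\end{lem}

\begin{proof}
For $pq\ne0$ and $\frac12\le|\alpha|,|\omega|\le3$ we have $|\ell|\ge1$ and
$$
|p|+|q|\le C\min(|p|,|q|)\,|\ell(p,q)| .
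$$
Hence the derivatives of $1/\ell$ of order at most two in $(\alpha,\omega)$ are $O(\min(p^2,q^2))$. Since $A,B\in H^5$, the multipliers \eqref{mult} and their first two derivatives in $\zeta$ are locally bounded, uniformly in $p$ and $q$. Thus $\mathcal G$ is $C^1$.

Take $A=2A_1\cos\theta$ and $B=2B_1\cos y$. Then \eqref{mult} becomes
\begin{equation}\label{explicit}
\begin{aligned}
\mathfrak a_p&=\frac{-2i\mu(1+2\mu)\,\omega p\,B_1^2}{(1+\omega^2-3\alpha^2p^2)+i\alpha p(3+\omega^2-\alpha^2p^2)},\\
\mathfrak b_q&=\begin{cases}
\dfrac{-4\mu(1-2\mu)\,\alpha A_1^2}{(1+\alpha^2-3\omega^2q^2)+i\omega q(3+\alpha^2-\omega^2q^2)},&\mu\ne\frac12,\\[12pt]
\dfrac{2iA_1^2}{q\,[(1+\alpha^2-\omega^2q^2)+2i\omega q]},&\mu=\frac12 .
\end{cases}
\end{aligned}
\end{equation}
For $\mu\ne\frac12$ we choose
\begin{gather*}
\alpha=\sqrt2\,\sgn(1-2\mu),\qquad\omega=-\sqrt5\,\sgn(1-2\mu),\\
A_1^2=\frac3{\sqrt2\,\mu|1-2\mu|},\qquad B_1^2=\frac{3\sqrt2}{\sqrt5\,\mu(1+2\mu)} .
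\end{gather*}
The denominators of $\mathfrak a_1$ and $\mathfrak b_1$ are then $6i\alpha$ and $-12$. For $\mu=\frac12$ we choose
$$
\alpha=-1,\qquad\omega=\sqrt2,\qquad A_1^2=B_1^2=\sqrt2,
$$
and the denominators are $-4i$ and $2\sqrt2\,i$. In both cases $\mathfrak a_1=\mathfrak b_1=1$, so we have found a zero $\zeta_*$.

Let $s_\mu=3$ for $\mu\ne\frac12$, and $s_{1/2}=1$. By \eqref{explicit},
\begin{equation}\label{imag}
\im\frac1{\mathfrak a_p}\quad\text{and}\quad\im\frac1{\mathfrak b_q}
\quad\text{are multiples of}\quad
1+\omega^2-3\alpha^2p^2\quad\text{and}\quad s_\mu+\alpha^2-\omega^2q^2,
\end{equation}
respectively, with smooth nonvanishing factors.

The sums in \eqref{mult} involve only $|A_p|^2$ and $|B_q|^2$. Hence $D\mathcal G(\zeta_*)$ splits into a block acting on $(A_1,B_1,\alpha,\omega)$ and the multipliers $1-\mathfrak a_p$, $1-\mathfrak b_q$ acting on the modes $|p|,|q|\ge2$. At $\zeta_*$ the two polynomials in \eqref{imag} vanish only for $p^2=1$ and $q^2=1$. So these multipliers are not real, and in particular they are not zero. They tend to $1$ at infinity, and therefore they have bounded inverses.

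The remaining block maps $\R^4$ to $\mathbb C^2$. Along a vector in its kernel we have $d\mathfrak a_1=d\mathfrak b_1=0$. By \eqref{imag},
$$
\omega\,d\omega=3\alpha\,d\alpha,\qquad\alpha\,d\alpha=\omega\,d\omega,
$$
so $d\alpha=d\omega=0$. Then \eqref{explicit} gives $dA_1=dB_1=0$. Thus this block is invertible too.
\end{proof}

\subsection{Existence of the profile}

\begin{proof}[\textbf{Proof of Theorem \ref{profile}}]
Let $\mathcal I=D\mathcal G(\zeta_*)^{-1}$, and let $\Omega$ be the closed ball in $\mathcal Y$ with center $\zeta_*$ and radius $\delta$. We fix $\delta$ so small that, on $\Omega$, we have $A\ne0$, $\frac12\le|\alpha|,|\omega|\le3$, and
$$
\|\zeta-\zeta_*-\mathcal I\mathcal G(\zeta)\|_{\mathcal Y}\le\delta/2 .
$$
On the set $\Omega\times\{\|N\|_X\le R_0\}$ consider the map
$$
(\zeta,N)\longmapsto\Big(\zeta-\mathcal I\big[(A,B)-(\mathcal A_h,\mathcal B_h)(\zeta,N^\sharp)\big],\ N^\sharp\Big).
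$$
By Lemmas \ref{inner} and \ref{limit}, there is $h_0=h_0(\mu)$ such that this map sends the set into itself for $h\le h_0$.

The set is convex, and it is compact and metrizable in the weak topology. For fixed $h$ and $r$ the map is weakly continuous. Indeed, along a weakly convergent sequence $\phi$ converges in $C^2$. Every weak limit point of the $N^\sharp$ then solves the limiting equation \eqref{sharp}. By uniqueness, the $N^\sharp$ converge weakly in $X$, hence strongly in $H^2$. Each Fourier coefficient of \eqref{AB} therefore converges, and the $H^6$ bound gives convergence in $\mathcal Z$.

The Schauder--Tychonoff theorem provides a fixed point. By Lemma \ref{equiv} it gives a solution $n\in H^3$ of \eqref{prof} with zero mean. We have $\phi\not\equiv0$ because $A\ne0$. After decreasing $h_0$, \eqref{phismall} gives $|\phi_\theta|\le\frac14\le|\omega|/2$.

It remains to prove smoothness. For fixed $h$ and $r$,
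$$
|\kappa|\le\frac{\mu}{r\rho^3}\le C_{h,r}(|p|+|q|)^{-3}.
$$
If $n\in H^m$ with $m\ge3$, then $\phi\in H^{m+3}$ and the right-hand side of \eqref{prof} lies in $H^{m+1}$. Lemma \ref{straight} gives $n\in H^{m+1}$. By induction $n$ is smooth.
\end{proof}

\section{The Original Nonlinear Problem}

Fix an integer $M\ge1/h_0(\mu)$ and set
$$
R(\mu)=2\pi M^4 .
$$
By \eqref{par}, condition \eqref{Re} is exactly $r\le h^2$. Theorem \ref{profile} then gives a smooth solution $(n_1,c)$ of \eqref{prof0} on $\T^2_L$. We put $w_1=U_1=\K n_1$. Both $n_1$ and $U_1$ are nonzero, since $\phi\not\equiv0$.

\subsection{Approximate solutions}

Here $d=2$. Let $\mathcal P$ be the space of polynomials in a variable $\tau$ whose coefficients are smooth real functions, or vector fields, of $(\theta,y)\in\T^2$. We regard them as functions of $x$ through \eqref{par}. This space is stable under products, derivatives, $\PP$ and $\K$. Define
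$$
\mathcal Tn=(c+w_1)\cdot\nabla n,\qquad\mathcal Cn=\K n\cdot\nabla n_1-2Q(w_1,\K n).
$$
In the variables $(\theta,y)$ we have $\mathcal T=\alpha\partial_\theta+\omega\partial_y+\{\phi,\cdot\}$.

\begin{lem}\label{corr}
For every integer $j\ge2$ and every $G\in\mathcal P$ with zero mean, there is $n\in\mathcal P$ with zero mean such that $(j-\partial_\tau+\mathcal T+\mathcal C)n=G$.
\end{lem}

\begin{proof}
The operator $\mathcal C$ gains one derivative. By Lemma \ref{straight}, $(\lambda+\mathcal T)^{-1}\mathcal C$ is a holomorphic family of compact operators on $H^m(\T^2)$ for $\re\lambda>0$ and $m\ge3$. For large real $\lambda$ it is a strict contraction for the $L^2$ norm, so $I+(\lambda+\mathcal T)^{-1}\mathcal C$ is injective. By Lemma \ref{fred},
$$
\mathcal R(\lambda)=\big(I+(\lambda+\mathcal T)^{-1}\mathcal C\big)^{-1}(\lambda+\mathcal T)^{-1}
$$
is meromorphic in $\re\lambda>0$, and $(\lambda+\mathcal T+\mathcal C)\mathcal R(\lambda)=I$. The operators obtained for different $m$ agree on smooth functions for large real $\lambda$, hence for all $\lambda$. Thus the Laurent coefficients of $\mathcal R$ preserve $C^\infty$.

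By linearity we may assume $G=\tau^kG_0$, with $G_0$ independent of $\tau$. Set
$$
n=k!\,\re\,\operatorname{Res}_{s=0}\big[s^{-k-1}e^{s\tau}\mathcal R(j-s)G_0\big]\in\mathcal P .
$$
Then $(j-\partial_\tau+\mathcal T+\mathcal C)n=k!\operatorname{Res}_{s=0}[s^{-k-1}e^{s\tau}]G_0=G$. Since $\mathcal Tn$ and $\mathcal Cn$ are divergences, the polynomial $\av n$ satisfies $(j-\partial_\tau)\av n=0$. Hence it vanishes.
\end{proof}

\begin{lem}\label{approx}
There are $V_j=(n_j,w_j,U_j)\in\mathcal P$, $j\ge2$, with $\av{n_j}=0$ and $\dv U_j=0$, such that for every integer $K\ge1$ the function
\begin{equation}\label{Va}
V^a(t,x)=\sum_{j=1}^{K+1}|t|^{-j}V_j(\tau,x-c\tau),\qquad\tau=\log|t|,\quad t\le-1,
\end{equation}
satisfies $\|E(V^a)\|_m+|\M(V^a)|=o(|t|^{-K-1})$ as $t\to-\infty$, for every $m$.
\end{lem}

\begin{proof}
Let $D_j=j+c\cdot\nabla-\partial_\tau$. The time derivative of the $j$-th term of \eqref{Va} is $|t|^{-j-1}D_jV_j$. Put $V_0=0$ in this proof, and let $\sum$ denote the sum over $1\le k\le j-1$. The coefficients of $|t|^{-j}$ in \eqref{sys}--\eqref{con} vanish if and only if
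\begin{align}
&D_{j-1}n_{j-1}+\dv w_j+\sum\dv(n_kw_{j-k})=0,\tag{a$_j$}\\
&w_j-U_j=W_j,\tag{b$_j$}\\
&(g\partial_2-\nu\Delta)U_j+\mu g\PP(n_je_2)=S_j,\tag{c$_j$}\\
&\dv U_j=0,\qquad\av{n_j}=0,\qquad\av{U_j+\mu w_j+\mu\sum n_kw_{j-k}}=0.\tag{d$_j$}
\end{align}
The sources
\begin{align*}
W_j&=-D_{j-1}w_{j-1}-\sum w_k\cdot\nabla w_{j-k},\\
S_j&=-D_{j-1}U_{j-1}+\PP\Big[\mu W_j-\sum\big(U_k\cdot\nabla U_{j-k}+\mu n_k(U_{j-k}-w_{j-k})\big)\Big]
\end{align*}
depend only on $V_1,\dots,V_{j-1}$. Given (b$_{j+1}$) and $\dv U_{j+1}=0$, equation (a$_{j+1}$) is equivalent to
\begin{equation}
D_j(n_j-\dv w_j)+\sum_{k=1}^j\dv\big(n_kw_{j+1-k}-w_k\cdot\nabla w_{j+1-k}\big)=0.\tag{e$_j$}
\end{equation}
The profile $V_1$ satisfies (a$_1$)--(d$_1$), and (e$_1$) is \eqref{prof0}. It suffices to solve (b$_j$)--(e$_j$) for $j\ge2$, assuming that they hold for all smaller indices. Note that (a$_k$) then holds for $k\le j-1$.

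We first show that $\av{S_j}=0$. Every smooth $V$ with $\dv U=0$ and $\av n=0$ satisfies
\begin{equation}\label{mom}
\frac d{dt}\M(V)=\av{E_3}+\mu\av{(1+n)E_2+wE_1}.
\end{equation}
Apply this to the sum of the form \eqref{Va} with the terms $V_1,\dots,V_{j-1},(0,W_j,0)$. For this sum, $E_1$ and $\M$ vanish through order $j-1$, and $E_2$ vanishes through order $j$. The coefficient of $|t|^{-j}$ in $E_3$ is $-S_j$. Comparing the coefficients of $|t|^{-j}$ in \eqref{mom} gives $\av{S_j}=0$.

Also $\dv S_j=0$. Hence, for any $n_j\in\mathcal P$ with zero mean, (b$_j$)--(d$_j$) are solved by
$$
U_j=\K n_j+(g\partial_2-\nu\Delta)^{-1}S_j-\frac\mu{1+\mu}\av{W_j+\sum n_kw_{j-k}},\qquad w_j=U_j+W_j,
$$
where the inverse is taken on fields with zero mean. With this choice (e$_j$) becomes
$$
(j-\partial_\tau+\mathcal T+\mathcal C)n_j=G_j .
$$
Here $G_j\in\mathcal P$ is the divergence of a field determined by $V_1,\dots,V_{j-1}$. Lemma \ref{corr} provides $n_j$ and completes the induction.

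Finally, $E(V^a)$ and $\M(V^a)$ are finite sums of terms $|t|^{-j}f(\tau,x-c\tau)$ with $j\ge K+2$ and $f\in\mathcal P$. This gives the stated bound.
\end{proof}

\subsection{Nonlinear instability}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
A solution in a vertical plane extends to a three-dimensional solution independent of the other horizontal variable. So we may take $d=2$.

Let $C_0$ be the constant of Lemma \ref{energy} for $m=3$, and put $A_0=\|V_1\|_4+1$. Fix an integer $K\ge4C_0(A_0+2)$, and let $V^a$ be given by \eqref{Va}. This order of choices is possible because $C_0$ and $A_0$ do not depend on $K$. Choose $T_0\ge2$ so large that, for $t\le-T_0$,
\begin{gather*}
\|V^a\|_4\le A_0|t|^{-1},\qquad\|E(V^a)\|_3+|\M(V^a)|\le|t|^{-K-1},\\
\big\|V^a-|t|^{-1}V_1(\cdot-c\log|t|)\big\|_3\le\tfrac12|t|^{-3/2}.
\end{gather*}

For $T>T_0$, let $V$ be the smooth solution of \eqref{sys} with
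$$
V(-T)=V^a(-T)-\big(0,0,\M(V^a(-T))\big).
$$
These data satisfy \eqref{con}, and $\|V(-T)\|_m\le C_m/T$ for every $m$. The difference $\tilde V=V-V^a$ satisfies $\|\tilde V(-T)\|_3\le T^{-K-1}$.

Suppose that $\|\tilde V(s)\|_3\le|s|^{-K}$ on $[-T,t]$, where $t\le-T_0$. Then $\Gamma(s)\le(A_0+2)|s|^{-K-1}$ on this interval, and \eqref{en} gives
$$
\|\tilde V(t)\|_3\le C_0\Big(\frac{A_0+2}K+\frac{A_0+3}{T_0}\Big)|t|^{-K}\le\frac12|t|^{-K},
$$
provided that $T_0\ge4C_0(A_0+3)$. By continuity and Lemma \ref{local}, the solution exists and is smooth on $[-T,-T_0]$, and
\begin{equation}\label{close}
\|V(t)-V^a(t)\|_3\le|t|^{-K},\qquad-T\le t\le-T_0 .
\end{equation}

Set $V^T(t)=V(t-T)$. Then \eqref{small} and \eqref{asym} hold. We also take $T_0$ so large, independently of $T$, that \eqref{asym} implies $\|n^T\|_{L^\infty}<1$ and that
$$
\delta_0:=T_0^{-1}\min\big(\|n_1\|_{L^1},\|U_1\|_{L^1}\big)-T_0^{-3/2}>0 .
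$$
Then \eqref{large} follows from \eqref{asym} at $t=T-T_0$.
\end{proof}

\begin{remark}
The clusters fall faster than the uniform cloud. Indeed, $w_1=U_1$ and $\av{W_2}=0$, while \eqref{K} gives $\mu g\av{n_1U_1}\cdot e_d=-\nu\|\nabla U_1\|_{L^2}^2$. By \eqref{close}, the change in the mean vertical velocity of the particles relative to the fluid is
$$
\av{(1+n^T)w^T-U^T}\cdot e_d=-\frac{\nu\|\nabla U_1\|_{L^2}^2+o(1)}{\mu g\,(T-t)^2},\qquad T-t\to\infty .
$$
\end{remark}

For the last theorem we use the multiphasic formulation of the Vlasov equation, developed for the VNS system in \cite{BEH}. For labels $|\sigma|\le1$, consider
\begin{equation}\label{multi}
\left\{\begin{aligned}
&\partial_tn^\sigma+\dv((1+n^\sigma)w^\sigma)=0,\qquad\partial_tw^\sigma+w^\sigma\cdot\nabla w^\sigma+w^\sigma-U=0,\\
&\partial_tU+g\partial_dU-\nu\Delta U+\PP(U\cdot\nabla U)\\
&\qquad\qquad+\mu\PP\int\big[(1+n^\sigma)(U-w^\sigma)+gn^\sigma e_d\big]\Theta(\sigma)\,d\sigma=0 .
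\end{aligned}\right.
\end{equation}
System \eqref{sys} is the case in which nothing depends on $\sigma$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Fix $T$, and solve \eqref{multi} with the data $(n_0,w_0+\eta\sigma,U_0)$. Let
$$
Z(t)=\sup_{|\sigma|\le1}\|(n^\sigma,w^\sigma,U)(t)-V^T(t)\|_3,\qquad Z(0)=\eta .
$$
Subtract the equations of the smooth solution $V^T$, as in the proof of Lemma \ref{energy}. We estimate the transport equations by Lemma \ref{comm} and the fluid equation by \eqref{stokes}. As long as $Z\le1$, this gives
$$
Z(t)^2\le C_T\eta^2+C_T\int_0^tZ(s)^2\,ds .
$$
By Gronwall's inequality and Lemma \ref{local}, for small $\eta$ the solution is smooth on $[0,T-T_0]$, and $Z\le C_T'\eta$ there.

Set $u=ge_d+U$ and
$$
F=\mu\int(1+n^\sigma)\,\delta_{v=w^\sigma}\,\Theta(\sigma)\,d\sigma .
$$
Then $(F,u)$ solves \eqref{vns} in the sense of distributions, $F$ has compact support in $v$, and $F(0)=F_0$. Since $u$ is smooth, measure solutions of the linear Vlasov equation are unique and are given by the characteristic flow. Hence $F$ is smooth and nonnegative.

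Finally, $\varrho/\mu-1=\int n^\sigma\Theta\,d\sigma$. The lower bounds follow from \eqref{large} once $C_T'\eta\le\delta_0/2$.
\end{proof}

\section{Appendix}

\subsection{Useful lemmas}

\begin{lem}[\cite{Maj}]\label{comm}
On a torus of dimension at most three, $H^m$ is an algebra for $m\ge2$. For $m\ge3$,
$$
|(\beta\cdot\nabla f,f)_{H^m}|\le C\big(\|\nabla\beta\|_{L^\infty}\|f\|_{H^m}+\|\nabla f\|_{L^\infty}\|\nabla\beta\|_{H^{m-1}}\big)\|f\|_{H^m}.
$$
In particular, if $\beta\in L^\infty_tH^m$, the equation $\partial_tf+\beta\cdot\nabla f=G$ is well posed in $H^m$, and
$$
\frac d{dt}\|f\|_{H^m}\le C\|\nabla\beta\|_{H^{m-1}}\|f\|_{H^m}+\|G\|_{H^m}.
$$
\end{lem}

\begin{lem}[{\cite[Theorem VI.14]{RS}}]\label{fred}
Let $S(\lambda)$ be a holomorphic family of compact operators on a separable Hilbert space, defined on a connected open subset of $\mathbb C$. If $I+S(\lambda)$ is injective for one value of $\lambda$, then $(I+S(\lambda))^{-1}$ is meromorphic on this set.
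\end{lem}

The next lemma uses the classical device of taking the stream function as a coordinate.

\begin{lem}\label{straight}
Let $m\ge3$, $\alpha\in\R$ and $\omega\in\R\setminus\{0\}$. Let $\phi\in H^{m+2}(\T^2)$ be real with $|\phi_\theta|\le|\omega|/2$, and set $\mathcal T=\alpha\partial_\theta+\omega\partial_y+\{\phi,\cdot\}$. For $\re\lambda>0$ and $G\in H^m$, the equation $(\lambda+\mathcal T)n=G$ has a unique solution in $H^1$. It belongs to $H^m$ and satisfies $\|n\|_{L^2}\le\|G\|_{L^2}/\re\lambda$. Moreover, $(\lambda+\mathcal T)^{-1}$ is a holomorphic family of bounded operators on $H^m$.
\end{lem}

\begin{proof}
Uniqueness and the $L^2$ bound hold because $\mathcal T$ is a divergence-free vector field.

Let $\chi=\theta+\phi/\omega$. The map $(\theta,y)\mapsto(\chi,y)$ is a $C^m$ diffeomorphism of $\T^2$, so it preserves $H^m$. With $\gamma=(1+\phi_\theta/\omega)^{-1}\ge\frac23$, we compute $\mathcal T\chi=\alpha/\gamma$ and $\mathcal Ty=\omega/\gamma$. In the new coordinates the equation is therefore
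$$
(\lambda\gamma+\alpha\partial_\chi+\omega\partial_y)n=\gamma G .
$$
Writing $f^{[s]}(\chi,y)=f(\chi-\alpha s,y-\omega s)$, we solve it by
$$
n=\int_0^\infty\exp\Big(-\lambda\int_0^s\gamma^{[s']}ds'\Big)(\gamma G)^{[s]}\,ds .
$$
Translations are isometries of $H^m$, and $\gamma\in H^m$. By the chain rule and the Gagliardo--Nirenberg inequalities, the exponential has $H^m$ norm at most $C(1+|\lambda|s)^me^{-\frac23s\re\lambda}$. Hence the integral converges in $H^m$, locally uniformly in $\lambda$ and uniformly for $\|G\|_{H^m}\le1$. This proves boundedness and holomorphy.
\end{proof}

\subsection{Local existence}

The following statement is standard. A general theory for multiphasic systems is given in \cite{BEH}.

\begin{lem}\label{local}
Let $m\ge3$, and let the data of \eqref{multi} depend continuously on $\sigma$ with values in $\mathcal H^m$, with $\dv U(0)=0$. There is a unique solution, continuous in $(t,\sigma)$ with values in $\mathcal H^m$, on a time interval whose length depends only on the parameters and on a bound for the norm of the data. The solution can be continued in $\mathcal H^m$ as long as $\sup_\sigma\|(n^\sigma,w^\sigma,U)\|_3$ stays bounded. In particular, this applies to \eqref{sys}.
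\end{lem}

\begin{proof}
Given an iterate $(\bar n^\sigma,\bar w^\sigma,\bar U)$, define the next one by the linear equations
\begin{gather*}
(\partial_t+\bar w^\sigma\cdot\nabla)n^\sigma=-(1+\bar n^\sigma)\dv\bar w^\sigma,\qquad(\partial_t+\bar w^\sigma\cdot\nabla)w^\sigma=\bar U-\bar w^\sigma,\\
(\partial_t+g\partial_d-\nu\Delta)U=f .
\end{gather*}
Here $-f$ is the sum of the terms containing $\PP$ in \eqref{multi}, evaluated at the given iterate. The three right-hand sides are bounded in $H^m$, $H^{m+1}$ and $H^m$, respectively. The derivative missing in the last one is recovered from the parabolic estimate
\begin{equation}\label{stokes}
\|U(t)\|_{H^{m+1}}^2\le Ce^{Ct}\Big(\|U(0)\|_{H^{m+1}}^2+\int_0^t\|f\|_{H^m}^2\,ds\Big).
\end{equation}
With Lemma \ref{comm}, this shows that on a short time interval the iteration preserves a ball of $L^\infty_{t,\sigma}\mathcal H^m$. The same estimates for differences, with one derivative less, show that it is a contraction in $L^\infty_{t,\sigma}\mathcal H^{m-1}$. This gives existence and uniqueness. Continuity in the top norm follows from the linear transport and parabolic equations satisfied by the limit.

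Finally, let $Z_m=\sup_\sigma\|(n^\sigma,w^\sigma,U)\|_m$. The first inequality of Lemma \ref{comm}, the tame product estimate and \eqref{stokes} give, on bounded time intervals,
$$
Z_m(t)^2\le CZ_m(0)^2+C\int_0^t(1+Z_3)^2Z_m^2\,ds .
$$
The continuation criterion follows from Gronwall's inequality.
\end{proof}

\end{document}
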